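# Fourier analysis of weak disorder: Lyapunov exponents of stationary potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the weak-disorder asymptotics of the Lyapunov exponent of a one-dimensional Schrödinger operator whose potential is a stationary time series. The Born approximation expresses this exponent through the spectral density of the potential, but existing proofs require the potential to forget its past. We establish the approximation, in mean over the energy, assuming only that the cumulant spectra are bounded. A Gaussian limit for the discrete Fourier transform gives a sharp upper bound, and a sum rule converts it into an equality. The result covers band-limited and speckle potentials, which are determined by their past. For any given accuracy only finitely many cumulants are needed. Consequently, for skew-shifts in a large but fixed dimension, the exponent is positive and close to its predicted value at most energies, for all small couplings. For the two-dimensional skew-shift with a badly approximable frequency, we obtain the predicted order on a positive proportion of energies.

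## 1. Introduction

The standard model for a wave in a disordered one-dimensional medium is the operator

$$(H_\lambda\psi)_n=\psi_{n+1}+\psi_{n-1}+\lambda V_n\psi_n,\qquad n\in\mathbb Z,$$

where the potential $\{V_n\}$ is a centred stationary sequence and $\lambda>0$ is the coupling. Its analysis centres on the Lyapunov exponent $\gamma_\lambda(E)$, the growth rate of solutions of $H_\lambda\psi=E\psi$ [see, e.g., Carmona and Lacroix (1990), Pastur and Figotin (1992), Damanik (2017)]. If the potential has spectral density $f$, perturbation theory predicts the *Born formula*

$$\gamma_\lambda(E)\approx\lambda^2\ell(E),\qquad \ell(2\cos k)=\frac{\pi f(2k)}{4\sin^2k},\qquad 0<k<\pi. \tag{1.1}$$

This formula underlies much of the physics of correlated disorder [Izrailev, Krokhin and Makarov (2012)]. Izrailev and Krokhin (1999) used it to design effective mobility edges, by making $f$ vanish on an interval. Sanchez-Palencia et al. (2007) applied its continuum version to laser speckle.

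Proofs of (1.1) are available for independent potentials [Pastur and Figotin (1992)], for Markov noise in continuous time [Arnold, Papanicolaou and Wihstutz (1986)], and for potentials generated by hyperbolic dynamics [Chulaevsky and Spencer (1995), Bourgain and Schlag (2000), Sadel and Schulz-Baldes (2008)]. They apply at individual energies and give error terms. All of them decouple the present value of the potential from the phase of the solution, which depends on the entire past. This decoupling is unavailable when $f$ vanishes on an interval, since the past then determines the future. To our knowledge, the validity of (1.1) in the absence of such decoupling has been an open problem.

The best known instance concerns the skew-shift, whose potentials are deterministic but are expected to behave as random ones at every coupling. Large couplings were treated by Bourgain, Goldstein and Schlag (2001). For small couplings, Bourgain (2000, 2002) obtained results on sets of energies, for frequencies restricted in terms of $\lambda$. Krüger (2011) proved positivity at most energies on tori of large dimension, with $\lambda$ bounded below in terms of the dimension. Han, Lemm and Schlag (2020) gave perturbative evidence for an exponent of order $\lambda^2$ on the two-dimensional torus.

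In this paper we approach the problem through the frequency domain, following Panaretos and Tavakoli (2013). They proved that the discrete Fourier transform of a function-valued stationary series is asymptotically Gaussian, without assuming a model for the series. In their argument, cumulants identify the finite-dimensional projections, and a separate summable moment bound controls the remaining dimensions. We apply this division of labour to the Fourier transform of the potential, viewed as a function of the stretch of time over which it is computed. The transfer matrix is a nonlinear functional of that random function.

A limit theorem on finite stretches can only bound a Lyapunov exponent from above. However, the bound we obtain is exactly $\lambda^2\ell$ (Proposition 3.2), and the integral of $\gamma_\lambda$ over the energy can be computed independently (Proposition 3.1). The two facts together force equality. We thus prove (1.1), in mean over the energy, for every potential with bounded cumulant spectra (Theorem 3.3 and Corollary 3.4). The theorem removes the lower bound on the coupling in Krüger's result and identifies the constant (Theorem 5.1). On the two-dimensional torus, we obtain the order $\lambda^2$ on a positive proportion of energies (Theorem 5.2). We do not settle the conjecture of positivity at every energy.

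Several ingredients have precedents. Diffusion limits of transfer matrices with independent potentials appear in Kritchevski, Valkó and Virág (2012). Our control of matrix products is a dyadic form of the rough path estimates of Lyons (1998) and Davie (2008), combined with moment bounds as in Kelly and Melbourne (2016). The sum rule is a relative of the trace formulae of Koplienko (1984) and Deift and Killip (1999). Averaging over rotations goes back to Herman (1983) and Avila and Bochi (2002). At fixed coupling, Avila and Damanik (2005) combined semicontinuity with an identity for averages to obtain convergence in mean.

Section 2 introduces the cumulant conditions and studies the Fourier transform and the transfer matrix. Section 3 contains the main result. Section 4 discusses the conditions, and Section 5 treats the skew-shift. A deterministic lemma on matrix products is deferred to Section 6.

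## 2. Spectral characteristics of stationary potentials

Throughout, $V=\{V_n\}$ is real, strictly stationary and ergodic, with mean zero and autocovariances

$$r_t=\mathbb E V_tV_0=\int_{-\pi}^{\pi}e^{it\omega}f(\omega)\,d\omega,$$

where $f$ is bounded, even and $2\pi$-periodic. We write $\|\cdot\|$ for the operator norm and $E=2\cos k$ with $0<k<\pi$. The symbol $\mathcal K$ denotes a compact subset of $(-2,2)$. The Lyapunov exponent is

$$\gamma_\lambda(E)=\lim_{N\to\infty}\frac1N\,\mathbb E\log\left\|\begin{pmatrix}E-\lambda V_N&-1\\1&0\end{pmatrix}\cdots\begin{pmatrix}E-\lambda V_1&-1\\1&0\end{pmatrix}\right\|\ \ge0 .$$

### 2.1. Cumulant spectra

Fix $f$ and finite constants $M_3,M_4,\dots$. For $m\ge4$, let $\mathcal C_m$ be the class of potentials with spectral density $f$ that satisfy the following condition.

**Condition B(m).** We have $\mathbb E|V_0|^m<\infty$. For each $3\le j\le m$ there is a measurable function $f_j$ with $|f_j|\le M_j$ such that

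$$\operatorname{cum}(V_{t_1},\dots,V_{t_j})=\int_{[-\pi,\pi]^{j-1}}e^{i(t_1\omega_1+\dots+t_j\omega_j)}f_j(\omega_1,\dots,\omega_{j-1})\,d\omega_1\cdots d\omega_{j-1},$$

where $\omega_j=-(\omega_1+\dots+\omega_{j-1})$.

Unless stated otherwise, constants $C$ depend only on $f$, the $M_j$ and $\mathcal K$.

**Lemma 2.1.** *For $V\in\mathcal C_4$ and finitely supported complex coefficients,*

$$\operatorname{var}\Big(\sum c_{st}V_sV_t\Big)\le C\sum|c_{st}|^2,\qquad \mathbb E\Big|\sum c_tV_t\Big|^4\le C\Big(\sum|c_t|^2\Big)^2 .$$

*Proof.* We have

$$\operatorname{cov}(V_sV_t,V_uV_v)=r_{s-u}r_{t-v}+r_{s-v}r_{t-u}+\operatorname{cum}(V_s,V_t,V_u,V_v).$$

The matrix $(r_{s-t})$ has norm at most $2\pi\|f\|_\infty$, which bounds the contribution of the first two terms. Put $\hat c(\omega,\omega')=\sum c_{st}e^{i(s\omega+t\omega')}$. The third term contributes at most

$$M_4\int|\hat c(\omega_1,\omega_2)|\,|\hat c(-\omega_3,-\omega_4)|\,d\omega_1d\omega_2d\omega_3\le(2\pi)^3M_4\sum|c_{st}|^2,$$

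by the Cauchy–Schwarz inequality and Parseval's identity. For the second claim, take $c_{st}=c_s\bar c_t$ and use $\mathbb E|\sum c_tV_t|^2\le2\pi\|f\|_\infty\sum|c_t|^2$. ∎

### 2.2. The discrete Fourier transform and its properties

For a finite interval $J$ of integers, let $S_J(\omega)=\sum_{n\in J}V_ne^{i\omega n}$. For an interval $J\subset(0,1]$, let $NJ$ be the set of integers $n$ with $n/N\in J$.

**Theorem 2.2** (Asymptotic distribution of the transform). *Consider a sequence of potentials $V^{(i)}\in\mathcal C_{m_i}$ with $m_i\to\infty$, and let $N=N_i\to\infty$. Let $\omega\notin\pi\mathbb Z$ be a Lebesgue point of $f$. Then the finite-dimensional laws of*

$$J\mapsto N^{-1/2}\big(S_{NJ}(0),\,S_{NJ}(\omega)\big)$$

*are tight. Every subsequential limit $(Y_J,Z_J)$ is centred Gaussian, with*

$$\mathbb EZ_J\overline{Z_{J'}}=2\pi f(\omega)|J\cap J'|,\qquad \mathbb EZ_JZ_{J'}=0,\qquad \mathbb EZ_JY_{J'}=0 .$$

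*Proof.* Let $D_J(x)=\sum_{n\in NJ}e^{inx}$. Then $|D_J(x)|\le\min(N,|\sin(x/2)|^{-1})$, so that $\|D_J\|_1\le C\log N$. Also $\|D_J\|_2^2\le2\pi N$. The second moments are

$$\mathbb E S_{NJ}(\beta)S_{NJ'}(\beta')=\int f(x)D_J(\beta+x)D_{J'}(\beta'-x)\,dx=O(N),$$

which gives tightness.

If $\beta+\beta'\notin2\pi\mathbb Z$, then at every $x$ one of the two kernels is bounded by a constant depending only on $\beta+\beta'$. The integral is therefore $O(\log N)$. This applies to $(\beta,\beta')=(\omega,\omega)$ and $(\omega,0)$.

If $(\beta,\beta')=(\omega,-\omega)$, replacing $f(x)$ by the constant $f(\omega)$ gives $2\pi f(\omega)N|J\cap J'|+O(1)$. The error of the replacement is at most

$$\int_{-\pi}^{\pi}|f(\omega+x)-f(\omega)|\min(N,\pi/|x|)^2\,dx=o(N),$$

since $\omega$ is a Lebesgue point.

Finally, for $3\le j\le m_i$, a joint cumulant of $j$ transforms is bounded by $M_j\int\prod_{l\le j}|D_{J_l}(\beta_l+\omega_l)|$. Apply the Cauchy–Schwarz inequality in $\omega_1$ to the first and last factors, and integrate the others. The result is $O(N\log^{j-2}N)=o(N^{j/2})$. Since $\overline{S_J(\beta)}=S_J(-\beta)$, the method of moments completes the proof. ∎

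The process $Y$ need not have independent increments, because no regularity of $f$ at zero is assumed. We will only use that $Z$ is a rotation-invariant white noise independent of $Y$.

### 2.3. The transfer matrix and its properties

Put $\varepsilon=\lambda/(2\sin k)$ and $z_n=e^{2ikn}$. Write a solution of the difference equation $H_\lambda\psi=E\psi$ as

$$\begin{pmatrix}\psi_n\\ \psi_{n-1}\end{pmatrix}=\begin{pmatrix}e^{ikn}&e^{-ikn}\\ e^{ik(n-1)}&e^{-ik(n-1)}\end{pmatrix}\varphi_n .$$

Substitution gives

$$\varphi_{n+1}=(I+X_n)\varphi_n,\qquad X_n=i\varepsilon V_n\begin{pmatrix}1&\bar z_n\\-z_n&-1\end{pmatrix}.$$

The matrices $I+X_n$ belong to the group $SU(1,1)$ of matrices

$$g=\begin{pmatrix}a&\bar b\\ b&\bar a\end{pmatrix},\qquad |a|^2-|b|^2=1 .$$

We write $a(g)$ for the upper left entry, and note that $1\le|a(g)|\le\|g\|\le2|a(g)|$.

For an integer interval $J=(s,t]$, define

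$$T_J=(I+X_t)\cdots(I+X_{s+1}),\qquad A_J=\sum_{n\in J}X_n,\qquad B_J=\sum_{\substack{n,n'\in J\\ n'<n}}X_nX_{n'} .$$

The first-order term consists of Fourier transforms:

$$A_J=\begin{pmatrix}i\eta_J&\bar\xi_J\\ \xi_J&-i\eta_J\end{pmatrix},\qquad \eta_J=\varepsilon S_J(0),\qquad \xi_J=-i\varepsilon S_J(2k). \tag{2.1}$$

The change of variables and its inverse are bounded uniformly in $n$. Moreover, translating $J$ changes the law of $T_J$ only by a unitary conjugation. Subadditivity therefore gives

$$\gamma_\lambda(E)\le N^{-1}\,\mathbb E\log\|T_{(0,N]}\|\qquad\text{for every }N\ge1. \tag{2.2}$$

Call $J$ *dyadic* if $J=(s2^j,(s+1)2^j]$ for integers $s$ and $j\ge0$. For such $J$, set

$$x_J=\|A_J\|+\|B_J\|^{1/2},\qquad \Omega_J=\sum_{J'\subset J\text{ dyadic}}\big(|J|/|J'|\big)^{1/4}x_{J'}^3 . \tag{2.3}$$

Lemma 6.1 shows that $\Omega_J$ controls both $\log\|T_J\|$ and the error in the approximation $T_J\approx I+A_J+B_J$.

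**Proposition 2.3.** *Suppose that, for some $\kappa>0$,*

$$\mathbb Ex_J^4\le(\kappa\lambda^2|J|)^2\qquad\text{for every dyadic }J. \tag{2.4}$$

*Then, with an absolute constant $C$,*

$$(\mathbb E\Omega_J^{4/3})^{3/4}\le C(\kappa\lambda^2|J|)^{3/2},\qquad \gamma_\lambda(E)\le C\kappa\lambda^2 .$$

*Proof.* Minkowski's inequality bounds the first quantity by $\sum_{j\ge0}2^{j}2^{j/4}(\kappa\lambda^2|J|2^{-j})^{3/2}$, which proves the first claim.

If $\kappa\lambda^2\le1$, choose a power of two $N$ with $1/2<\kappa\lambda^2N\le1$. Then (2.2) and Lemma 6.1(ii) give $\gamma_\lambda(E)\le C/N\le 2C\kappa\lambda^2$. If $\kappa\lambda^2>1$, take $N=1$ to obtain $\gamma_\lambda(E)\le\mathbb E\|X_1\|\le(\kappa\lambda^2)^{1/2}\le\kappa\lambda^2$. ∎

To verify (2.4), we introduce

$$r^*(k)=\sup_{L\ge1}\Big|\sum_{j=1}^{L}(1-j/L)\,r_je^{2ikj}\Big| .$$

This is the maximal Fejér mean of a square-integrable function, and is therefore square integrable [Zygmund (2002), Chapter IV].

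**Proposition 2.4.** *If $V\in\mathcal C_4$, $E\in\mathcal K$ and $r^*(k)<\infty$, then (2.4) holds with $\kappa=C(1+r^*(k))$. Furthermore, the off-diagonal entries of $\mathbb EB_J$ are bounded by $C\lambda^2|J|^{1/2}$.*

*Proof.* Write $L=|J|$. Lemma 2.1 gives $\mathbb E\|A_J\|^4\le C\lambda^4L^2$ and $\mathbb E\|B_J-\mathbb EB_J\|^2\le C\lambda^4L^2$. The mean is

$$\mathbb EB_J=-\varepsilon^2\sum_{n'<n}r_{n-n'}\begin{pmatrix}1-\bar z_nz_{n'}&\bar z_{n'}-\bar z_n\\ z_{n'}-z_n&1-z_n\bar z_{n'}\end{pmatrix}.$$

The diagonal sums equal $\sum_{j=1}^{L}(L-j)r_j(1-e^{\mp2ikj})$. Since

$$2\sum_{j=1}^L(L-j)r_j=\mathbb ES_J(0)^2-Lr_0,$$

they are bounded by $L(C+r^*(k))$.

In the off-diagonal sums, fix the lag $j=n-n'$. The remaining geometric sum is at most $2/\sin k$ in modulus. Their total is thus at most $C\sum_{j\le L}|r_j|\le CL^{1/2}$, because $\sum r_j^2<\infty$. ∎

## 3. Asymptotics of the Lyapunov exponent

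We begin with the average of the exponent over the energy, for which no weak dependence is required. We use the Thouless formula [Craig and Simon (1983), Carmona and Lacroix (1990), Chapter VI]. It states that, for an ergodic potential with $\mathbb E\log(1+|V_0|)<\infty$,

$$\gamma_\lambda(E)=\int\log|E-x|\,\nu_\lambda(dx).$$

Here $\nu_\lambda$ is the weak limit, as $L\to\infty$, of the expected empirical eigenvalue distribution of $H_{\lambda,L}$, the restriction of $H_\lambda$ to $\{1,\dots,L\}$.

**Proposition 3.1** (Sum rule). *Let $\mathbb E|V_0|^3<\infty$, and let $\chi$ be real and smooth with compact support in $(-2,2)$. Then*

$$\Big|\int\chi(E)\{\gamma_\lambda(E)-\lambda^2\ell(E)\}\,dE\Big|\le C_\chi\lambda^3\,\mathbb E|V_0|^3,$$

*where $C_\chi$ depends only on $\chi$.*

*Proof.* For $z=E+iy$ with $y>0$, let

$$\Lambda_\lambda(z)=\int\log(x-z)\,\nu_\lambda(dx)=\lim_{L\to\infty}L^{-1}\,\mathbb E\operatorname{tr}\log(H_{\lambda,L}-z).$$

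The limit holds because the expected eigenvalue distributions have bounded second moments.

Write $G=(H_{\lambda,L}-z)^{-1}$, and regard $V$ as a diagonal matrix. The first three $\lambda$-derivatives of the trace are $\operatorname{tr}GV$, $-\operatorname{tr}(GV)^2$ and $2\operatorname{tr}(GV)^3$. At $\lambda=0$, the first has expectation zero and the second has expectation $-\sum_{s,t}r_{s-t}G_{st}^2$. By Hölder's inequality for Schatten norms, the third is bounded by $2y^{-3}\sum_{n\le L}|V_n|^3$ for all $\lambda$.

Put $z=w+w^{-1}$ with $|w|<1$. At $\lambda=0$, the entry $G_{st}$ equals $w^{|s-t|}/(w-w^{-1})$, up to boundary terms that decay geometrically with the distance from $\{1,L\}$. Taylor's formula, followed by $L\to\infty$, shows that the analytic function $F=\Lambda_\lambda-\Lambda_0-\lambda^2\Phi$ satisfies

$$|F(z)|\le\frac{\lambda^3\,\mathbb E|V_0|^3}{y^3},\qquad\text{where}\qquad \Phi(z)=-\frac{r_0+2\sum_{n\ge1}r_nw^{2n}}{2(w-w^{-1})^2}. \tag{3.1}$$

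Let $h(y)=\int\chi(E)F(E+iy)\,dE$. Analyticity and integration by parts give

$$h^{(j)}(y)=(-i)^j\int\chi^{(j)}(E)F(E+iy)\,dE .$$

Expand $h$ about $1$ to third order. For $0<y<1$, the remainder is at most $\int_y^1s^3|h^{(4)}(s)|\,ds$. Hence (3.1) yields $|h(y)|\le C_\chi\lambda^3\mathbb E|V_0|^3$, uniformly in $0<y<1$.

Now let $y\downarrow0$. By the Thouless formula, $\operatorname{Re}\Lambda_\lambda(E+iy)$ decreases to $\gamma_\lambda(E)$, and $\gamma_0=0$ on $(-2,2)$. The point $w$ approaches $e^{-ik}$ nontangentially, uniformly on the support of $\chi$.

The numerator of $\Phi$ belongs to the Hardy space $H^2$. Its nontangential maximal function is therefore square integrable, and its real part tends to $2\pi f(2k)$ almost everywhere. The denominator tends to $-8\sin^2k$. Thus $\operatorname{Re}\Phi\to\ell$ with dominated convergence, and the claim follows. ∎

We next use the Gaussian limit of the Fourier transform to bound the exponent at individual energies.

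**Proposition 3.2.** *Let $V^{(i)}\in\mathcal C_{m_i}$, with $m_i\to\infty$, and let $\lambda_i\to0$. Denote the corresponding exponents by $\gamma^{(i)}$. If $k\ne\pi/2$, if $2k$ is a Lebesgue point of $f$, and if $r^*(k)<\infty$, then*

$$\limsup_{i\to\infty}\lambda_i^{-2}\gamma^{(i)}(E)\le\ell(E).$$

*Proof.* Fix $\tau>0$, and let $N=N_i$ be a power of two with $\tau\le\lambda_i^2N<2\tau$. Pass to a subsequence that attains the upper limit and along which $\lambda_i^2N\to t\ge\tau$. In this proof, constants may also depend on $k$ and $\tau$.

For a dyadic subinterval $J$ of $(0,1]$, abbreviate $A_{NJ}$ to $A_J$, and similarly for $B$, $T$ and $\Omega$. By Propositions 2.3 and 2.4 and Lemma 6.1, the countable family $(A_J,B_J,T_J,\Omega_J)_J$ is tight. Pass to a further subsequence along which it converges in distribution and each $\mathbb EB_J$ converges. By Proposition 2.4, the limit $\beta_J$ of $\mathbb EB_J$ is a diagonal matrix.

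From now on, $A_J,B_J,T_J,\Omega_J$ denote the limiting variables. They inherit the following properties, by the portmanteau theorem and Fatou's lemma. Here $J_1<\dots<J_p$ is the partition of $J$ into $p=2^j$ equal intervals.

- (a) We have $T_J\in SU(1,1)$ and $T_J=T_{J_p}\cdots T_{J_1}$.
- (b) We have $(\|A_J\|+\|B_J\|^{1/2})^3\le\Omega_J$, $\ \sum_l\Omega_{J_l}\le p^{-1/4}\Omega_J$ and $\mathbb E\Omega_J\le C|J|^{3/2}$.
- (c) The remainder $R_J=T_J-I-A_J-B_J$ satisfies $\|R_J\|\le60\Omega_J$ whenever $\Omega_J<c$, with $c$ as in Lemma 6.1.
- (d) Every product of consecutive factors $T_{J_l}$ has norm at most $\Theta_J=\exp\{C(\Omega_J^{1/3}+\Omega_J)\}$.

Before passage to the limit, $\log\|T_{(0,1]}\|$ is bounded in $L^{4/3}$, so its expectation converges. In view of (2.2), it suffices to prove that

$$\mathbb E\log|a(T_{(0,1]})|\le t\,\ell(E). \tag{3.2}$$

Indeed, (3.2) bounds the upper limit by $\ell(E)+(\log2)/\tau$, and $\tau$ is arbitrary. We prove (3.2) in three steps.

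*Step 1: $T_J$ is determined by the Fourier transform on $J$.* Before passage to the limit,

$$B_J=\sum_{l'<l}A_{J_l}A_{J_{l'}}+\sum_lB_{J_l}.$$

Each entry of the last sum is a quadratic form in $V$. Its squared coefficients sum to at most $C\lambda_i^4\,p\,(N/p)^2\le C/p$. Lemma 2.1 and Fatou's lemma therefore give, for the limiting variables,

$$B_J=\lim_{p\to\infty}\Big\{\sum_{l'<l}A_{J_l}A_{J_{l'}}+\sum_l\beta_{J_l}\Big\}\qquad\text{in }L^2. \tag{3.3}$$

By (b) and (c), $\rho_p=\sum_l\|R_{J_l}\|$ tends to zero almost surely. Expanding the ordered product of the factors $T_{J_l}-R_{J_l}$ and using (d), we find that it differs from $T_J$ by at most $\Theta_J(e^{\Theta_J\rho_p}-1)$. Hence

$$T_J=\lim_{p\to\infty}(I+A_{J_p}+B_{J_p})\cdots(I+A_{J_1}+B_{J_1})\qquad\text{a.s.} \tag{3.4}$$

*Step 2: rotation invariance.* By (2.1) and Theorem 2.2, the limiting $\xi$ is a complex Gaussian white noise, independent of $\eta$, with

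$$\mathbb E\xi_J\xi_{J'}=0,\qquad \mathbb E\xi_J\overline{\xi_{J'}}=2t\,\ell(E)\,|J\cap J'|. \tag{3.5}$$

Partition $(0,1]$ into equal dyadic intervals $J_1<\dots<J_p$. Multiplying $\xi$ by $e^{i\theta}$ inside a single interval $J_q$ preserves the joint law of $(\xi,\eta)$. For $J\subset J_q$, this operation conjugates $A_J$ by $U_\theta=\operatorname{diag}(e^{-i\theta/2},e^{i\theta/2})$.

The diagonal matrices $\beta_J$ commute with $U_\theta$, so the approximations in (3.3) and (3.4) are conjugated in the same way. It follows that the law of $(T_{J_1},\dots,T_{J_p})$ is unchanged when one component is conjugated by $U_\theta$.

For $g,g'\in SU(1,1)$ with entries $a,b$ and $a',b'$, Jensen's formula gives

$$\frac1{2\pi}\int_0^{2\pi}\log|a(U_\theta gU_\theta^{-1}g')|\,d\theta=\frac1{2\pi}\int_0^{2\pi}\log|aa'+e^{-i\theta}\bar bb'|\,d\theta=\log|a|+\log|a'| .$$

Apply this with $g=T_{J_q}$ and $g'=T_{J_{q-1}}\cdots T_{J_1}$, for $q=2,\dots,p$. We obtain

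$$\mathbb E\log|a(T_{(0,1]})|=\sum_{l=1}^p\mathbb E\log|a(T_{J_l})|. \tag{3.6}$$

*Step 3: short intervals.* Let $a,b$ be the entries of $T_J$, so that $\log|a|\le|b|^2/2$. If $\Omega_J<c$, then (b) and (c) give $|b|\le|\xi_J|+C\Omega_J^{2/3}$ and $|\xi_J|\le\Omega_J^{1/3}$. If $\Omega_J\ge c$, then (d) gives $\log|a|\le C\Omega_J$. In either case,

$$\log|a(T_J)|\le\tfrac12|\xi_J|^2+C\Omega_J .$$

By (3.5) and (b), the right-hand side of (3.6) is at most $t\,\ell(E)+Cp^{-1/2}$. Letting $p\to\infty$ proves (3.2). ∎

Combining the two propositions gives our main result.

**Theorem 3.3** (Born formula). *Fix $f$, the constants $M_j$, a compact set $\mathcal K\subset(-2,2)$ and $\delta>0$. There exist $m$ and $\lambda_0>0$ such that*

$$\int_{\mathcal K}\big|\lambda^{-2}\gamma_\lambda(E)-\ell(E)\big|\,dE\le\delta$$

*for every $V\in\mathcal C_m$ and every $0<\lambda\le\lambda_0$.*

*Proof.* Otherwise there are $V^{(i)}\in\mathcal C_i$ and $\lambda_i\to0$ for which $u_i=\lambda_i^{-2}\gamma^{(i)}$ violates the inequality. Choose a smooth $\chi\ge0$, compactly supported in $(-2,2)$ and equal to one on $\mathcal K$.

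On the support of $\chi$, Propositions 2.3 and 2.4 give the integrable bound $u_i\le C(1+r^*)$. Proposition 3.2 gives $(u_i-\ell)_+\to0$ almost everywhere. Thus $\int\chi\,(u_i-\ell)_+\to0$.

The third absolute moments are uniformly bounded on $\mathcal C_4$, so Proposition 3.1 gives $\int\chi\,(u_i-\ell)\to0$. Consequently,

$$\int\chi\,|u_i-\ell|=2\int\chi\,(u_i-\ell)_+-\int\chi\,(u_i-\ell)\longrightarrow0,$$

a contradiction. ∎

Applying Theorem 3.3 and Proposition 3.2 to a single potential yields the following.

**Corollary 3.4.** *Suppose that $V$ has moments of all orders and a bounded cumulant spectrum of each order. Then, as $\lambda\to0$,*

$$\lambda^{-2}\gamma_\lambda\longrightarrow\ell\qquad\text{in }L^1_{\mathrm{loc}}(-2,2).$$

*Moreover, $\limsup_{\lambda\to0}\lambda^{-2}\gamma_\lambda(E)\le\ell(E)$ for almost every $E\in(-2,2)$.*

In particular, $\gamma_\lambda=o(\lambda^2)$ at almost every energy where $f(2k)=0$, while $\gamma_\lambda/(\lambda^2\ell)\to1$ in measure on the remaining energies. This is a rigorous form of the effective mobility edge.

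## 4. Weak dependence, filters and speckle

The hypotheses play two separate roles. The spectra of orders two and four control the nonlinear terms of the transfer matrix. Those of higher order are needed only to identify the limit in Theorem 2.2. A bounded spectrum of order two does not by itself produce a Gaussian limit; see Björklund (2026) for an example among random measures.

Our conditions are implied by the summability of cumulants used by Brillinger (2001) and Panaretos and Tavakoli (2013). They also allow correlations that are not summable.

**Proposition 4.1.** *Corollary 3.4 applies to the following potentials.*

1. *Centred ergodic sequences with absolutely summable cumulants of each order.*
2. *Linear filters $V_n=\sum_sc_sY_{n-s}$ with real coefficients and a bounded transfer function, where $Y$ satisfies the hypothesis of Corollary 3.4. This includes every centred Gaussian potential with bounded spectral density.*
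3. *Speckle potentials $V_n=|Z_n|^2-\mathbb E|Z_0|^2$, where $Z$ is a stationary circular complex Gaussian sequence with bounded spectral density $g$.*

*Proof.* In the first case, the cumulant spectra are absolutely convergent Fourier series.

In the second, put $\hat c(\omega)=\sum c_se^{-is\omega}$. A finite filter multiplies the spectrum of order $j$ by $\prod_{l\le j}\hat c(\omega_l)$. The estimate used in Theorem 2.2 bounds a joint cumulant of $j$ linear forms in $Y$ by a constant times the product of the $\ell^2$ norms of their coefficients. Infinite filters therefore converge in every $L^j$, and the formula for the spectra passes to the limit.

In the third case, Wick's formula expresses the cumulant of order $j$ as a sum of $(j-1)!$ cyclic products of covariances of $Z$. Up to the ordering and signs of its arguments, each product has the spectrum

$$\int_{-\pi}^{\pi}g(x)\,g(x+\omega_1)\cdots g(x+\omega_1+\dots+\omega_{j-1})\,dx,$$

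which is bounded.

In the last two cases, $V$ is ergodic because it is a factor of an ergodic sequence. ∎

This generality has a price. Our lower bound holds in mean over the energy, not at every prescribed energy, and we give no rate. Unbounded spectral densities are not covered. The almost-everywhere Fourier central limit theorem of Peligrad and Wu (2010) suggests a further extension, but it supplies no substitute for (2.4).

## 5. The skew-shift

For irrational $\alpha$, the skew-shift on $(\mathbb R/\mathbb Z)^d$ is the map

$$(x_1,\dots,x_d)\mapsto(x_1+\alpha,\ x_2+x_1,\ \dots,\ x_d+x_{d-1}).$$

It is ergodic for Haar measure and has zero entropy. Starting from a uniformly distributed point, the last coordinate after $n$ steps is

$$\theta_n=\sum_{j=0}^{d-1}\binom njx_{d-j}+\binom nd\alpha .$$

**Theorem 5.1.** *Let $F$ be a bounded measurable real function on $\mathbb R/\mathbb Z$, with mean zero and variance $\sigma^2>0$, and let $0<\delta<1$. There exist $d_0$ and $\lambda_0>0$ with the following property. For every $d\ge d_0$, every irrational $\alpha$ and every $0<\lambda\le\lambda_0$, the potential $V_n=F(\theta_n)$ satisfies*

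$$\left|\frac{\gamma_\lambda(E)}{\lambda^2}-\frac{\sigma^2}{2(4-E^2)}\right|\le\delta$$

*for all $E\in(-2,2)$ outside a set of Lebesgue measure at most $\delta$.*

*Proof.* For distinct integers $n_1,\dots,n_d$, the integer matrix with entries $\binom{n_l}{j}$, $0\le j<d$, has nonzero determinant, by Vandermonde's formula. It therefore defines a surjective endomorphism of the torus, which preserves Haar measure. Thus $\theta_{n_1},\dots,\theta_{n_d}$ are independent and uniform.

It follows that the cumulants of $V$ up to order $d$ are those of an independent sequence. Their spectra are constants depending only on $F$, and $f=\sigma^2/(2\pi)$. Hence, for $d\ge4$, we have $V\in\mathcal C_d$ with bounds that depend on neither $d$ nor $\alpha$.

Apply Theorem 3.3 on $[-2+\delta/4,\,2-\delta/4]$ with accuracy $\delta^2/2$, and use Markov's inequality. ∎

The dimension $d_0$ does not depend on the coupling, although our proof does not make it explicit. For $\delta<\sigma^2/8$, the exponent is positive outside the exceptional set. By the Ishii–Pastur–Kotani theorem [see Damanik (2017)], the absolutely continuous spectrum in $(-2,2)$ then has an essential support of measure at most $\delta$.

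When $d=2$, Theorem 2.2 does not apply, but the sum rule and the moment bound remain available. Recall that $\alpha$ is *badly approximable* if $\inf_{q\ge1}q\operatorname{dist}(q\alpha,\mathbb Z)>0$. The golden mean is an example. For such $\alpha$, Hardy and Littlewood (1914) proved that

$$\sup_{\beta\in\mathbb R}\Big|\sum_{n=1}^Le^{2\pi i(\alpha n^2+\beta n)}\Big|\le C_\alpha L^{1/2}\qquad\text{for all }L\ge1. \tag{5.1}$$

**Theorem 5.2.** *Let $d=2$, let $\alpha$ be badly approximable, and let $V_n=2\cos2\pi\theta_n$. For each compact interval $\mathcal K\subset(-2,2)$ there are constants $c_1,C_1>0$ such that:*

1. *$\gamma_\lambda(E)\le C_1\lambda^2$ for every $E\in\mathcal K$ and every $\lambda>0$;*
2. *for every interval $\Delta\subset\mathcal K$ and all sufficiently small $\lambda$,*

$$\big|\{E\in\Delta:\gamma_\lambda(E)\ge\lambda^2/8\}\big|\ge c_1|\Delta| .$$

*Proof.* We verify (2.4), with constants depending on $\alpha$ and $\mathcal K$. Write $e(u)=e^{2\pi iu}$ and $L=|J|$. Since $\alpha/2$ is also badly approximable, (5.1) gives $\|A_J\|\le C\lambda L^{1/2}$.

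Each entry of $B_J$ is $\varepsilon^2$ times a signed sum of a bounded number of terms

$$Q_\pm=\sum_{\substack{n,n'\in J\\ n'<n}}e(\theta_n\pm\theta_{n'}+\beta n+\beta'n')$$

and their conjugates, with $\beta,\beta'$ real and deterministic.

In $Q_+$, group the terms according to $s=n+n'$. Different groups are orthogonal in the variable $x_1$. Within a group, $n$ ranges over an interval, and the phase is quadratic in $n$ with leading coefficient $\alpha$. There are at most $2L$ groups, so (5.1) gives $\mathbb E|Q_+|^2\le CL^2$.

In $Q_-$, group the terms according to $h=n-n'$. The groups are again orthogonal, and each is a geometric sum. Thus

$$\mathbb E|Q_-|^2\le\sum_{h=1}^{L}\min\{L,\operatorname{dist}(h\alpha+\beta+\beta',\mathbb Z)^{-1}\}^2\le CL^2,$$

because the points $h\alpha$, $1\le h\le L$, are separated modulo one by a constant multiple of $1/L$. This proves (2.4), and the first assertion follows from Proposition 2.3.

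The $V_n$ are uncorrelated with variance $2$, so $\ell(E)=(4-E^2)^{-1}\ge1/4$. Choose a smooth $\chi$ with $0\le\chi\le1_\Delta$ and $\int\chi\ge3|\Delta|/4$. Let $\Delta'$ be the set in the second assertion. Proposition 3.1 and the first assertion give

$$\tfrac3{16}|\Delta|-O(\lambda)\le\lambda^{-2}\int_\Delta\gamma_\lambda\le\tfrac18|\Delta|+C_1|\Delta'| .$$

The claim follows with $c_1=1/(32C_1)$. ∎

For comparison, the exponent of the quasi-periodic potential $2\cos2\pi(x+n\alpha)$ vanishes on a set of measure $4-4\lambda$ when $\lambda<1$ [see Damanik (2017)]. Theorem 5.2 therefore separates the skew-shift from the rotation, uniformly as $\lambda\to0$. It does not show that the energies in $\Delta'$ belong to the spectrum.

## 6. Background results and technical statements

The following lemma is deterministic and applies to arbitrary square matrices $X_n$. We keep the notation $T_J,A_J,B_J$ of Section 2.3 and the definitions (2.3). If $J_1<J_2$ are the halves of a dyadic interval $J$, then

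$$\Omega_J=x_J^3+2^{1/4}(\Omega_{J_1}+\Omega_{J_2}).$$

Consequently,

$$\sum_{\substack{J'\subset J\text{ dyadic}\\ |J'|=2^{-j}|J|}}\Omega_{J'}\le2^{-j/4}\,\Omega_J. \tag{6.1}$$

**Lemma 6.1** (Control of matrix products). *Let $c=10^{-6}$, and let $J$ be dyadic.*

*(i) If $\Omega_J\le c$, then $\|T_J-I-A_J-B_J\|\le60\,\Omega_J$.*

*(ii) For every integer interval $J'\subset J$, we have $\log\|T_{J'}\|\le C(\Omega_J^{1/3}+\Omega_J)$, where $C$ is absolute.*

*Proof.* (i) Let $R_J=T_J-I-A_J-B_J$, which vanishes on singletons. We argue by induction on $|J|$, using subscripts $1,2$ for the two halves. The identities $T_J=T_2T_1$, $A_J=A_1+A_2$ and $B_J=B_1+B_2+A_2A_1$ give

$$R_J=R_1+R_2+(A_2B_1+B_2A_1+B_2B_1)+R_2(A_1+B_1+R_1)+(A_2+B_2)R_1 .$$

Put $s=\Omega_1+\Omega_2\le c$. Then $x_1,x_2\le s^{1/3}$, so the first bracket has norm at most $3s$. Also $\|A_l+B_l\|\le2c^{1/3}$ for $l=1,2$. The induction hypothesis yields

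$$\|R_J\|\le60s\,(1+2c^{1/3}+60c)+3s\le60\cdot2^{1/4}s\le60\,\Omega_J .$$

(ii) Call a dyadic interval *good* if $\Omega\le c$, and *bad* otherwise. By part (i), a good interval satisfies $\log\|T\|\le C\Omega^{1/3}$.

Suppose that $J$ is bad. By (6.1), it contains at most $C\Omega_J$ bad dyadic intervals. Bisect repeatedly, stopping at good intervals and at singletons. This partitions $J$ into at most $C\Omega_J$ good intervals and some bad singletons. Each good interval contributes at most a constant to $\log\|T_J\|$. A bad singleton $\{n\}$ contributes at most $\|X_n\|\le c^{-2/3}\Omega_{\{n\}}$. Hence $\log\|T_J\|\le C\Omega_J$, and the claim holds for $J'=J$, whether $J$ is good or bad.

Finally, any integer interval $J'\subset J$ is a disjoint union of dyadic intervals, with at most two of each length. Apply the bound just proved to each of them, use (6.1), and sum the resulting geometric series. ∎
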